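\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Erg}{E^0_{\mathrm{rg}}}
\DeclareMathOperator{\Orb}{Orb}

\begin{document}
\title[Topological graphs and Kirchberg algebras]
{Short proofs of Katsura's theorems on topological graphs and Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsura proved that the $C^*$-algebra of a minimal contracting topological
graph is simple and purely infinite, and that every Kirchberg algebra comes
from a topological graph. We give short proofs of both theorems. The first is
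deduced directly from the gauge-invariant uniqueness theorem. For the second,
we write down a graph from a presentation of the $K_0$-group by strictly
positive relations.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Once a class of $C^*$-algebras has been classified, its members can be studied
through any models that exhaust the invariant. We are concerned with the
following class. A simple $C^*$-algebra is called \emph{purely infinite} if each
of its non-zero hereditary subalgebras contains an infinite projection.

\medskip\noindent
{\bf Definition}. By a \emph{Kirchberg algebra} we mean a separable nuclear
$C^*$-algebra which is simple and purely infinite, and for which the universal
coefficient theorem (UCT) holds.

\medskip\noindent
{\bf Theorem} (Kirchberg \cite{Ki}, Phillips \cite{P}). The pair $(K_0,K_1)$ is a
complete isomorphism invariant for non-unital Kirchberg algebras, and the triple
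$(K_0,[1],K_1)$ is one for unital Kirchberg algebras.
\medskip

Katsura \cite{Ka1} attached a $C^*$-algebra $\cO(E)$ to every topological graph
$E$, and in \cite{Ka4} he showed that these algebras supply such models. His
results are as follows; the terms are recalled in Sections 1 and 2.

\medskip\noindent
{\bf Theorem A}. If a topological graph $E$ is minimal and contracting, then
$\cO(E)$ is simple and purely infinite.
\medskip

When $E^0$ and $E^1$ are second countable, $\cO(E)$ is separable, nuclear and
satisfies the UCT \cite[Propositions 6.1, 6.3, 6.6]{Ka1}. This gives the next
statement.

\medskip\noindent
{\bf Corollary B}. If $E$ is also second countable, then $\cO(E)$ is a Kirchberg
algebra.

\medskip\noindent
{\bf Theorem C}. Every Kirchberg algebra, unital or not, is isomorphic to
$\cO(E)$ for some topological graph $E$.
\medskip

Variants of Theorem A were later found for higher-rank topological graphs
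\cite{Y,RSWY} and for totally disconnected ones \cite{L}. Models based on
products of discrete graphs are given in \cite{Sp,CFH}. The recent
constructions of principal groupoid models for all Kirchberg algebras
\cite{ES,OY} both start from the unital graphs of \cite{Ka4}.

The purpose of this paper is to prove Theorems A and C with fewer tools. The
original proof of Theorem A rests on the simplicity criterion
\cite[Theorem 8.12]{Ka3}, on the main estimate behind the Cuntz--Krieger
uniqueness theorem \cite[Proposition 5.10]{Ka1}, and on the existence of
infinite projections in simple algebras with a scaling element. We use none of
these, and topological freeness does not appear. A pigeonhole argument in a
contracting set produces paths without short periods. With these paths we show
that any non-zero positive element dominates any other in the sense of Cuntz,
which gives simplicity and pure infiniteness together.

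The original proof of Theorem C builds a family of graphs over unions of
circles, computes their $K$-theory, determines when they are minimal, chooses
two suitable infinite matrices, and finally compactifies
\cite[Sections 4--6]{Ka4}. A much easier family, due to Kumjian \cite{Ku} and
Katsura \cite[Section 3]{Ka4}, gives all the non-unital algebras, but it gives
a unital one only if $\Z[1]$ is an infinite cyclic direct summand of $K_0$. We
remove this restriction by adding a sequence of isolated vertices, each of which
imposes one relation on $K_0$. In the resulting graph every vertex emits an edge
into every non-empty open set, so the hypotheses of Theorem A hold at once.

Several ideas are borrowed. Compression along a non-periodic path goes back to
Cuntz \cite{C}; closely related versions are in \cite[Section 5]{Ka1}, \cite{Ku}
and \cite{ET}. Lemma \ref{full} is a part of the ideal theory of \cite{Ka3},
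reproved here. The elements $s,y,b$ in the proof of Theorem A are adapted from
\cite[Section 2]{Ka4}, and the isometry $u$ is from Blackadar and Cuntz
\cite{BC}. Encoding a group presentation in a graph follows Szyma\'nski
\cite{Sz}. Our edges from cofinite sets resemble those of ultragraphs \cite{T},
and a one-point compactification is also used in \cite[Section 6]{Ka4}. Our
contributions are the direct route to Theorem A through Lemma \ref{aper}, and
the graph of Proposition \ref{unital}.

Section 1 fixes notation and lists the results we quote. Theorem A is proved in
Section 2, and Theorem C in Section 3.

\section{Preliminaries}

All spaces are Hausdorff, all ideals are closed and two-sided, and
$\N=\{0,1,2,\dots\}$.

\begin{definition}
A \emph{topological graph} $E=(E^0,E^1,d,r)$ is given by locally compact spaces
$E^0$ and $E^1$, a local homeomorphism $d\colon E^1\to E^0$ and a continuous map
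$r\colon E^1\to E^0$. A vertex is \emph{regular} if it has a neighborhood $K$
such that $r^{-1}(K)$ is compact and $r(r^{-1}(K))=K$, and \emph{singular}
otherwise. The regular vertices form an open set $\Erg$.
\end{definition}

A \emph{path} of length $n$ is a sequence $\mu=(e_1,\dots,e_n)$ of edges with
$d(e_i)=r(e_{i+1})$. We put $r(\mu)=r(e_1)$ and $d(\mu)=d(e_n)$, and count
vertices as paths of length $0$. The paths of length $n$ form a locally compact
space $E^n$. On $E^*=\coprod_nE^n$ the map $r$ is continuous and $d$ is a local
homeomorphism. If $d(\mu)=r(\nu)$, we write $\mu\nu$ for the concatenation, and
call $\mu$ an \emph{initial segment} of $\mu\nu$.

\begin{definition}
For $v\in E^0$ let $\Orb^+(v)=\{r(\mu)\mid\mu\in E^*,\ d(\mu)=v\}$. A
\emph{negative orbit} of $v$ is a path with range $v$ which either is infinite
or has a singular domain. We call $E$ \emph{minimal} if, for each negative orbit
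$\mu$ of each vertex, the union of the sets $\Orb^+(w)$ over the vertices $w$ on
$\mu$ is dense in $E^0$.
\end{definition}

Put $X_n=C_c(E^n)$. The formulas below make $X_1$ an inner product bimodule over
$C_0(E^0)$, with completion $C_d(E^1)$. The algebra $\cO(E)$ is the
Cuntz--Pimsner algebra of $C_d(E^1)$, with covariance imposed on $C_0(\Erg)$. We
recall its basic properties from \cite[Sections 2--4]{Ka1}. It contains
$C_0(E^0)$ and a copy of each $X_n$, and juxtaposition will denote the product of
$\cO(E)$. For $\xi\in X_k$, $\eta\in X_l$ and $\zeta\in X_{k+l}$, we have
$\xi\eta\in X_{k+l}$ and $\xi^*\zeta\in X_l$, where
\begin{equation}\label{rules}
(\xi\eta)(\mu\nu)=\xi(\mu)\eta(\nu),\qquad
(\xi^*\zeta)(\nu)=\sum_{\mu\in E^k,\ d(\mu)=r(\nu)}
\overline{\xi(\mu)}\,\zeta(\mu\nu).
\end{equation}
The elements $\xi\eta^*$ with $\xi,\eta\in\bigcup_nX_n$ span a dense
$*$-subalgebra. In particular an approximate unit of $C_0(E^0)$ is one for
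$\cO(E)$, so $\cO(E)$ is unital exactly when $E^0$ is compact. Covariance implies
that
\begin{equation}\label{cov}
C_0(\Erg)\subset\overline{\operatorname{span}}\{\xi\eta^*\mid\xi,\eta\in X_1\}.
\end{equation}
The \emph{gauge action} of $\T$ is given by $\gamma_z(\xi)=z^n\xi$ for
$\xi\in X_n$. Averaging over it gives a faithful conditional expectation $\Psi$
onto its fixed point algebra.

We quote two general results. The first is the gauge-invariant uniqueness
theorem, applied to a quotient map. The second is needed only in Section 3.

\begin{proposition}[{\cite[Theorem 4.5]{Ka1}}]\label{giut}
A gauge-invariant ideal $J$ of $\cO(E)$ with $J\cap C_0(E^0)=0$ is zero.
\end{proposition}

\begin{proposition}[{\cite[Corollary 6.10]{Ka1}}]\label{six}
There is an exact sequence
\[
\begin{CD}
K_0(C_0(\Erg)) @>{\iota_*-[\pi_r]}>> K_0(C_0(E^0)) @>>> K_0(\cO(E))\\
@AAA @. @VVV\\
K_1(\cO(E)) @<<< K_1(C_0(E^0)) @<{\iota_*-[\pi_r]}<< K_1(C_0(\Erg)).
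\end{CD}
\]
Here $\iota_*$ and the unlabeled horizontal maps come from inclusions, and
$[\pi_r]$ comes from the left action on $C_d(E^1)$. For a projection
$p\in C_0(\Erg)$, it sends $[p]$ to the class of the module $pC_d(E^1)$.
\end{proposition}

For positive elements $x,z$ of a $C^*$-algebra $A$, we write $z\precsim x$ if $z$
is a limit of elements $c^*xc$ with $c\in A$. We use the following elementary
facts (see \cite[Section 2]{KR}). The relation is transitive, the set
$\{z\mid z\precsim x\}$ is closed, and $0\le z\le x$ implies $z\precsim x$. A
projection $q\precsim x$ is equivalent to a projection in $\overline{xAx}$.

\section{Contracting graphs and pure infiniteness}

\begin{definition}[{\cite[Definitions 2.3 and 2.7]{Ka4}}]\label{contr}
A non-empty open set $V\subset E^0$ with compact closure is \emph{contracting} if
there are non-empty open sets $U_k\subset E^{n_k}$, where $n_k\ge1$ and
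$k=1,\dots,m$, such that
\begin{enumerate}
\item[(i)] $r(U_k)\subset V$ for all $k$,
\item[(ii)] for $k\ne l$, no path in $U_k$ is an initial segment of (or equal
to) a path in $U_l$,
\item[(iii)] $\overline V\subsetneq\bigcup_kd(U_k)$.
\end{enumerate}
The graph is \emph{contracting} if it has a vertex $v_0$ such that $\Orb^+(v_0)$
is dense and every neighborhood of $v_0$ contains a contracting open set.
\end{definition}

Throughout this section $E$ is minimal and contracting, and $v_0$ is such a
vertex. Minimality enters only through the first lemma.

\begin{lemma}\label{full}
An ideal $I$ of $\cO(E)$ with $I\cap C_0(E^0)\ne0$ is equal to $\cO(E)$.
\end{lemma}

\begin{proof}
Write $I\cap C_0(E^0)=C_0(W)$ with $W$ open and non-empty. We make two
observations.

(a) \emph{If $r(e)\in W$, then $d(e)\in W$.} Indeed, take $0\le f\in C_0(W)$ with
$f(r(e))>0$ and $\xi\in X_1$ with $\xi(e)\neq0$. The function $\xi^*f\xi\in I$ is
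positive at $d(e)$.

(b) \emph{If $v$ is regular and $d(r^{-1}(v))\subset W$, then $v\in W$.} Let $K$
be a neighborhood of $v$ with $r^{-1}(K)$ compact. The compact set
$C=r\big(r^{-1}(K)\setminus d^{-1}(W)\big)$ misses $v$, so there is
$f\in C_c(\Erg)$ with $f(v)=1$ which vanishes outside $K\setminus C$. For every
$\xi\in X_1$ the function $(f\xi)^*(f\xi)$ vanishes outside $W$, and hence
$f\xi\in I$. By \eqref{cov} we get $f^2\in I$, so $v\in W$.

Suppose that some vertex lies outside $W$. Repeated use of (b) gives it a
negative orbit with no vertex in $W$. By (a), the positive orbits of these
vertices also miss $W$, contrary to minimality. Thus $C_0(E^0)\subset I$, and
$I=\cO(E)$.
\end{proof}

Call a path $(e_1,\dots,e_n)$ \emph{$N$-aperiodic} if for each $p=1,\dots,N$
there is $i\le n-p$ with $e_i\ne e_{i+p}$. This is an open condition, and it
persists when the path is extended at either end.

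\begin{lemma}\label{aper}
For every non-empty open set $O\subset E^0$ and every $N\ge1$, there is an
$N$-aperiodic path $\mu$ with $r(\mu)\in O$ and $d(\mu)=v_0$.
\end{lemma}

\begin{proof}
The domains of the paths with range in $O$ form an open set containing $v_0$.
Choose a contracting set $V$ inside it, and let $\mathcal U=\bigcup_kU_k$ be as
in Definition \ref{contr}. By (i) and (iii), we can successively choose
$\nu_0,\dots,\nu_N\in\mathcal U$ with
\[
d(\nu_0)\notin V,\qquad d(\nu_{j+1})=r(\nu_j)\in V.
\]
Put $\mu_j=\nu_j\cdots\nu_1\nu_0$. We claim that $\mu_N$ is $N$-aperiodic.

If not, it has a period $p\le N$. Among the $N+1$ paths $\mu_0,\dots,\mu_N$ there
are two, $\mu_i$ and $\mu_j$ with $i<j$, whose lengths are congruent modulo $p$.
Since $\mu_i$ is a final segment of $\mu_j$, periodicity makes it an initial
segment as well. By (ii), no member of $\mathcal U$ is a proper initial segment
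of another. Comparing $\mu_i$ with $\mu_j$ from the left, we therefore get
$\nu_i=\nu_j$, $\nu_{i-1}=\nu_{j-1}$, \dots, $\nu_0=\nu_{j-i}$. This is
impossible, because $d(\nu_0)\notin V$ and $d(\nu_{j-i})\in V$.

As $r(\mu_N)\in V$, we can extend $\mu_N$ on the left to a path with range in
$O$. So the domains of the $N$-aperiodic paths with range in $O$ form a non-empty
open set. This set meets $\Orb^+(v_0)$, and extending on the right gives $\mu$.
\end{proof}

For $x\in\cO(E)$ put
$|x|_n=\sup\{\|x\zeta\|\mid\zeta\in X_n,\ \|\zeta\|\le1\}$.

\begin{lemma}\label{long}
If $x\ne0$, then $\limsup_n|x|_n>0$.
\end{lemma}

\begin{proof}
The set $J=\{x\mid\lim_n|x|_n=0\}$ is a closed gauge-invariant left ideal. For
$\xi\in X_k$ and $n\ge k$, \eqref{rules} gives $|x\xi|_n\le\|\xi\|\,|x|_{n+k}$
and $|x\xi^*|_n\le\|\xi\|\,|x|_{n-k}$. Hence $J$ is an ideal. Let
$f\in C_c(E^0)$ be $1$ on a non-empty open set $O$. By Lemma \ref{aper} there are
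arbitrarily long paths with range in $O$, and $f\zeta=\zeta$ whenever $\zeta$ is
supported on such paths. So $f\notin J$. Now $J\cap C_0(E^0)=0$ by Lemma
\ref{full}, and $J=0$ by Proposition \ref{giut}.
\end{proof}

\begin{proposition}\label{compress}
For each non-zero positive $x\in\cO(E)$, there is a positive $g\in C_c(E^0)$
which is $1$ near $v_0$ and satisfies $g\precsim x$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{long} to $\Psi(x)^{1/2}$. We obtain $\delta>0$ such that, for
arbitrarily large $n$, some $\zeta\in X_n$ satisfies $\|\zeta\|\le1$ and
$\|\zeta^*\Psi(x)\zeta\|>3\delta$. Choose $N\geq 1$ and a self-adjoint $x'$ with
$\|x-x'\|<\delta$ which is a finite sum of terms $\xi\eta^*$ with
$\xi,\eta\in X_0\cup\dots\cup X_N$. Then fix such a $\zeta$ with $n\ge N$.

For $\xi\in X_k$ and $\eta\in X_l$ with $k,l\le N$, the element
$\zeta^*\xi\eta^*\zeta=(\xi^*\zeta)^*(\eta^*\zeta)$ lies in $X_{k-l}$ if $k\ge l$,
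and in $X_{l-k}^*$ otherwise. Therefore
\[
\zeta^*x'\zeta=f+\sum_{p=1}^N\big(\eta_p+(\eta_p')^*\big),
\qquad f\in X_0,\quad \eta_p,\eta_p'\in X_p .
\]
The real function $f=\zeta^*\Psi(x')\zeta$ is within $\delta$ of the positive
element $\zeta^*\Psi(x)\zeta$. Hence $O=\{v\mid f(v)>2\delta\}$ is non-empty.

Take $\mu\in E^m$ as in Lemma \ref{aper}. For each $p\le N$, choose $i$ such that
the $i$-th and $(i+p)$-th edges of $\mu$ differ, and separate these edges by
disjoint open sets. This gives an open neighborhood $U\subset E^m$ of $\mu$, with
$r(U)\subset O$, such that no path of length $m+p$ has both its first $m$ edges
and its last $m$ edges in $U$, for $p=1,\dots,N$. Take $\xi\in C_c(U)$ with
$\xi(\mu)\ne0$. By \eqref{rules}, $\xi^*X_p\,\xi=0$ for $p=1,\dots,N$.
Consequently
\[
(\zeta\xi)^*x(\zeta\xi)\ \ge\ \xi^*\zeta^*x'\zeta\xi-\delta\,\xi^*\xi
\ =\ \xi^*f\xi-\delta\,\xi^*\xi\ \ge\ \delta\,\xi^*\xi .
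\]
The function $\xi^*\xi$ is positive at $v_0=d(\mu)$, so
$g=\min\{1,C\xi^*\xi\}$ works for a large constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $x,z\in\cO(E)$ be non-zero and positive. We first show that $z\precsim x$.
Take $g$ from Proposition \ref{compress}, and a contracting set $V$ on which
$g=1$, with $U_1,\dots,U_m$ as in Definition \ref{contr}. By (iii) there is a
non-zero positive $y\in C_c(E^0)$ supported in
$\bigcup_kd(U_k)\setminus\overline V$. By compactness we can choose
$\xi_k\in C_c(U_k)$ such that $h=\sum_k\xi_k^*\xi_k$ is at least $1$ on
$\overline V\cup\operatorname{supp}y$. After multiplying each $\xi_k$ by the
function $\max\{1,h\circ d\}^{-1/2}$, we have $h=1$ on this set and $h\le1$
everywhere. Put $s=\sum_k\xi_k$. Then (i), (ii) and \eqref{rules} give
\[
s^*s=h,\qquad hs=gs=s,\qquad hy=y,\qquad ys=0 .
\]
It follows that $(s^ky)^*(s^ly)$ equals $y^2$ if $k=l$, and $0$ otherwise.

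By Lemma \ref{full}, $z^{1/2}$ is a limit of finite sums
$c=\sum_{k=1}^na_kyb_k$. For such a sum put $b=\sum_{k=1}^ns^kyb_k$. Then
\[
c^*c\ \le\ \Big\|\sum_ka_ka_k^*\Big\|\sum_kb_k^*y^2b_k,
\qquad \sum_kb_k^*y^2b_k=b^*b=b^*gb .
\]
So $c^*c\precsim g$, and in the limit $z\precsim g\precsim x$. In particular
$\cO(E)$ is simple.

Next, $u=s+(1-h)^{1/2}$ is an isometry in the unitization, because
$(1-h)^{1/2}s=0$. The projection $p=1-uu^*$ belongs to $\cO(E)$. It is non-zero,
since $u^*y=0$ gives $py=y$. As $pu=0$, the element $q=p+upu^*$ is a projection
strictly larger than $p$. We have shown that $q\precsim p$, so $q$ is infinite.
Finally $q\precsim x$, so $\overline{x\cO(E)x}$ contains an infinite projection.
Every non-zero hereditary subalgebra contains one of the form
$\overline{x\cO(E)x}$, and the theorem follows.
\end{proof}

\section{Models for all Kirchberg algebras}

The graphs of this section satisfy the hypotheses of Theorem A for the following
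reason.

\begin{lemma}\label{easy}
Let $E$ be a second countable topological graph with more than one vertex. If
$d(r^{-1}(V))=E^0$ for every non-empty open $V\subset E^0$, then $\cO(E)$ is a
Kirchberg algebra.
\end{lemma}

\begin{proof}
Every positive orbit is dense, so $E$ is minimal. Every non-empty open set $V$
with $\overline V$ compact and $\overline V\ne E^0$ is contracting, with $m=1$
and $U_1=r^{-1}(V)$. So $E$ is contracting, and Corollary B applies.
\end{proof}

Let $\Z^\infty$ be the free abelian group with basis $\delta_0,\delta_1,\dots$.
Given a countable abelian group $G$, let $g_0,g_1,\dots$ list each of its
elements infinitely often. Then $\delta_n\mapsto g_n$ defines a surjection
$\Z^\infty\to G$ whose kernel is free of infinite rank. The next lemma is
standard (see \cite[Corollary 23.10.3]{B}); we include its proof.

\begin{lemma}\label{space}
Given countable abelian groups $G_0,G_1$, there is a non-compact, second
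countable, locally compact space $Y$ with $K_i(C_0(Y))\cong G_i$ for $i=0,1$.
\end{lemma}

\begin{proof}
Write a countable abelian group $G$ as the cokernel of an injection
$T\colon\Z^\infty\to\Z^\infty$. The algebra $B=C_0(\N\times\R)$ has $K$-groups
$(0,\Z^\infty)$. In the $i$-th copy of $\R$ choose pairwise disjoint open
intervals, $|T_{ij}|$ of them for each $j$. Transplant a function on the $j$-th
copy of $\R$ to each of the finitely many intervals labeled $j$, preserving or
reversing orientation according to the sign of $T_{ij}$. This defines a
$*$-homomorphism $B\to B$ inducing $T$ on $K_1$. Its mapping cone $C_G$ is
non-zero, separable and commutative, and has $K$-groups
$(\operatorname{coker}T,\ker T)=(G,0)$. Define $Y$ by
$C_0(Y)=C_{G_0}\oplus C_0(\R,C_{G_1})$.
\end{proof}

For such a space $Y$, we fix a sequence $(y_j)_{j\in\N}$ which visits each
non-empty open subset of $Y$ infinitely often. We begin with the known non-unital
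construction \cite{Ku}, \cite[Section 3]{Ka4}.

\begin{proposition}\label{nonunital}
For countable abelian groups $G_0,G_1$, there is a topological graph $E$ such
that $\cO(E)$ is a non-unital Kirchberg algebra with $K$-groups $(G_0,G_1)$.
\end{proposition}

\begin{proof}
With $Y$ as in Lemma \ref{space}, set $E^0=Y$, $E^1=\N\times Y$, $d(j,v)=v$ and
$r(j,v)=y_j$. Lemma \ref{easy} applies, and $\cO(E)$ is non-unital since $Y$ is
not compact. The inverse image under $r$ of a neighborhood of any vertex contains
infinitely many copies of $Y$, so there are no regular vertices. Proposition
\ref{six} gives $K_i(\cO(E))\cong K_i(C_0(Y))\cong G_i$.
\end{proof}

\begin{proposition}\label{unital}
For countable abelian groups $G_0,G_1$ and $g\in G_0$, there is a topological
graph $E$ such that $\cO(E)$ is a unital Kirchberg algebra with
\[
\big(K_0(\cO(E)),[1],K_1(\cO(E))\big)\cong(G_0,g,G_1).
\]
\end{proposition}

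\begin{proof}
Choose $Y$ by Lemma \ref{space} with $K$-groups $(0,G_1)$, and let
$D=\{w_0,w_1,\dots\}$ be a countably infinite discrete space. Define $E^0$ to be
the one-point compactification of $D\amalg Y$. Let $\delta_n$ be the
characteristic function of $w_n$, so that $K_0(C_0(D))=\Z^\infty$. Then
$K_1(C(E^0))\cong G_1$, and $K_0(C(E^0))$ is the group $L=\Z1\oplus\Z^\infty$ of
integer-valued functions on $E^0$ which are constant outside a finite subset of
$D$.

Put $a_0=1+\delta_0$, so that $L=\Z a_0\oplus\Z^\infty$. List $G_0$ as above,
starting with $g_0=-g$, and define a surjection $\pi\colon L\to G_0$ by
$\pi(a_0)=0$ and $\pi(\delta_n)=g_n$. Then $\pi(1)=g$, and $\ker\pi$ has a basis
$a_0,a_1,a_2,\dots$ with $a_n\in\Z^\infty$ for $n\ge1$. Adding a large multiple
of $a_0$ to each of $a_1,a_2,\dots$, we obtain a basis, still denoted by $(a_n)$,
of \emph{strictly positive} functions.

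Let $E^1$ be the disjoint union of
\begin{itemize}
\item a copy of $E^0$ for each $j\in\N$, on which $r=y_j$;
\item a copy of the compact open set
$S_{n,i}=\{v\in E^0\mid\delta_n(v)+a_n(v)\ge i\}$ for each $n\in\N$ and $i\ge1$,
on which $r=w_n$.
\end{itemize}
On each piece, $d$ is the inclusion into $E^0$. Since $S_{n,1}=E^0$, each $w_n$
and each $y_j$ receives an edge from every vertex. These points are dense in
$E^0$, so $\cO(E)$ is a Kirchberg algebra by Lemma \ref{easy}. It is unital
because $E^0$ is compact.

The points of $Y$ are singular as in Proposition \ref{nonunital}, and the point
at infinity is singular because it receives no edge. Each $w_n$ is isolated, and
$r^{-1}(w_n)=\coprod_iS_{n,i}$ is compact and non-empty. Thus $\Erg=D$. The module
$\delta_nC_d(E^1)=\bigoplus_iC(S_{n,i})$ has class
$\sum_i1_{S_{n,i}}=\delta_n+a_n$ in $L$. Since $K_1(C_0(D))=0$, Proposition
\ref{six} becomes
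\[
0\to G_1\to K_1(\cO(E))\to\Z^\infty
\xrightarrow{\ \delta_n\mapsto-a_n\ }L\to K_0(\cO(E))\to0 .
\]
The map $\Z^\infty\to L$ is injective with image $\ker\pi$. Hence
$K_1(\cO(E))\cong G_1$, and $\pi$ induces an isomorphism $K_0(\cO(E))\cong G_0$
which takes $[1]$ to $\pi(1)=g$.
\end{proof}

\begin{proof}[Proof of Theorem C]
A Kirchberg algebra $A$ is separable, so its $K$-groups are countable.
Proposition \ref{unital} or Proposition \ref{nonunital}, according as $A$ is
unital or not, gives a Kirchberg algebra $\cO(E)$ with the same invariant. By the
theorem of Kirchberg and Phillips, $A\cong\cO(E)$.
\end{proof}

\end{document}
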